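# A one-page proof of the distortion lower bound for ℓp oblivious subspace embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Wang–Woodruff lower bound for oblivious subspace embeddings of $\ell_p$, $1\le p<2$. The hard instance consists of random signed permutations of one explicit vector, together with a random sign vector. The proof also improves the theorem, replacing $\log^{2/p}r$ by $\log^{1/p}r$. A separate argument shows that this power of the logarithm is optimal.

## 1. Known results and what is new

Fix $1\le p<2$. Implied constants depend only on $p$. A random $r\times n$ matrix $\Pi$ is an *oblivious subspace embedding* (OSE) for dimension $d\ge1$ with distortion $\kappa$ if every subspace $E\subseteq\mathbb R^n$ of dimension at most $d$ satisfies

$$
\Pr\big[\ \|y\|_p\le\|\Pi y\|_p\le\kappa\|y\|_p\ \text{ for all }y\in E\ \big]\ge0.9 .
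$$

We assume $r\ge2$, so that $\log r>0$.

The main theorem of Wang and Woodruff [1, Theorem 1.1], proved there for success probability $0.99$, is

$$
\kappa=\Omega\left(\frac1{d^{-1/p}\log^{2/p}r+(r/n)^{1/p-1/2}}\right).\tag{1}
$$

They note that the logarithmic factor might be improvable. I know of no stronger bound, and of no proof of (1) other than theirs.

The relevant known upper bounds are as follows.

- For $p=1$, distortion $O(d\log d)$ is possible with $O(d\log d)$ rows (Sohler and Woodruff [2]), and distortion $O(d)$ with $O(d^2)$ rows [1].
- For $1<p<2$, distortion $\widetilde O(d^{1/p})$ is possible with $O(d\log d)$ rows (Woodruff and Yasuda [3], repairing an argument of Meng and Mahoney [4]).
- Constant distortion is possible with $2^{2^{O(d)}}$ rows [1], and for $p=1$ with $2^{\widetilde O(d)}$ rows (Li, Woodruff and Yasuda [5]). Here (1) gives only $r\ge2^{\Omega(\sqrt d)}$.

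We prove the following.

**Theorem 1.** *Every OSE satisfies*

$$
\kappa=\Omega\left(\frac1{d^{-1/p}\log^{1/p}r+(r/n)^{1/p-1/2}}\right).
$$

*In particular, (1) holds for all $n,d\ge1$, $r\ge2$ and $1\le p<2$.*

**Comparison of the proofs.** The difficulty is to bound the total mass of the large columns of $\Pi$. For this, [1] uses logarithmically many blocks of sparse Gaussian vectors, one for each dyadic scale, and another Gaussian family to control the largest column. It proves a two-sided probability estimate for weighted norms of dependent Gaussians, deduces a lemma for each family, and sums over the scales.

Here one vector tests every scale, including the largest. Its analysis is a sign flip and a product of conditional probabilities (Step 2). No Gaussians, dyadic decomposition or auxiliary lemmas are needed. The $d$ test vectors no longer have to be divided among the scales, and this saves the logarithm.

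I keep from [1] the plan of bounding column norms, the split into large and small columns in Step 3, and the restriction of coordinates in Step 4. Heavy-tailed test inputs, namely Cauchy matrices, were used in [5] for a different lower bound, on entrywise $\ell_1$ sketches.

Section 2 is the entire proof. Section 3 serves only to show that the improved bound is sharp. The sparse constructions of [1] are separate results and are not treated here.

## 2. Proof of Theorem 1

Let $H=1+\frac12+\dots+\frac1n$, and define $v\in\mathbb R^n$ by

$$
v_k=(1+kH)^{-1/p},\qquad k=0,\dots,n-1 .
$$

Then $\|v\|_p^p\le1+\sum_{k=1}^{n-1}\frac1{kH}\le2$. Form independent test vectors $x^1,\dots,x^d$, each by permuting the entries of $v$ uniformly and attaching independent random signs. Let $s$ be uniform in $\{-1,1\}^n$.

**Step 1: fix the matrix.** For a fixed matrix $P$, consider the two probabilities

$$
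\Pr\big[\|Px^\ell\|_p\le\kappa\|v\|_p\text{ for all }\ell\big]
\qquad\text{and}\qquad
\Pr\big[\|Ps\|_p^p\ge n\big].
$$

By the OSE property, their sum has mean at least $1.8$ when $P$ is drawn from the law of $\Pi$. So we can fix $P$ for which both are at least $0.8$. Write $P_1,\dots,P_n$ for its columns.

**Step 2: the large columns have little mass.** Put $\tau=2\kappa^p$ and

$$
B_k=\{\,j:\ \|P_j\|_p^p>\tau(1+kH)\,\},\qquad\text{so that}\quad B_0\supseteq B_1\supseteq\dots\supseteq B_{n-1}.
$$

Say that a *hit* occurs if, in some test vector, some entry $v_k$ is placed at a position $j\in B_k$.

Suppose a test vector $x$ has such a hit, and let $x'$ be $x$ with its $j$-th sign flipped. Then

$$
\|Px\|_p+\|Px'\|_p\ \ge\ \|P(x-x')\|_p\ =\ 2v_k\|P_j\|_p\ >\ 2\tau^{1/p}\ \ge\ 2\kappa\|v\|_p .
$$

So whenever the permutations produce a hit, at least half of the sign choices violate the first event of Step 1. Hence $\Pr[\text{hit}]\le0.4$.

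Now generate each permutation by placing $v_0,v_1,\dots$ in turn at uniformly random vacant positions. If there has been no hit before $v_k$ is placed, then all of $B_k$ is still vacant, because the sets are nested. So $v_k$ lands in $B_k$ with conditional probability at least $|B_k|/n$. Therefore

$$
0.6\le\Pr[\text{no hit}]\le\prod_k\Big(1-\frac{|B_k|}n\Big)^d\le\exp\Big(-\frac dn\sum_k|B_k|\Big),
$$

which gives $\sum_k|B_k|<n/d$.

In particular, no index lies in all $n$ sets. If $j\in B_0$ lies in exactly $m$ of them, then $1\le m<n$ and $j\notin B_m$. Thus $\|P_j\|_p^p\le\tau(1+mH)\le2\tau Hm$. Summing over $j\in B_0$,

$$
\sum_{j\in B_0}\|P_j\|_p^p\ \le\ 2\tau H\sum_k|B_k|\ \le\ \frac{2\tau Hn}d.\tag{2}
$$

**Step 3: apply $P$ to the sign vector.** The function $t\mapsto t^{p/2}$ is concave and subadditive. Hence

$$
0.8\,n\ \le\ \mathbb E\|Ps\|_p^p\ \le\ \sum_{i=1}^r\Big(\sum_jP_{ij}^2\Big)^{p/2}
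\ \le\ \sum_{j\in B_0}\|P_j\|_p^p+r^{1-p/2}\Big(\sum_{j\notin B_0}\|P_j\|_2^2\Big)^{p/2}.
$$

The second inequality is Jensen's. The third splits off the terms with $j\in B_0$ and applies Jensen over the $r$ rows to the rest.

For $j\notin B_0$ we have $\|P_j\|_2\le\|P_j\|_p\le\tau^{1/p}$, so the last term is at most $\tau r^{1-p/2}n^{p/2}$. Together with (2) and $H\le1+\ln n$, this gives

$$
\frac1{\kappa^p}\ \le\ \frac{5(1+\ln n)}d+\frac52\Big(\frac rn\Big)^{1-p/2}.\tag{3}
$$

**Step 4: replace $\ln n$ by $\ln r$.** If $r\ge n$, the theorem follows from $\kappa\ge1$. Otherwise $d\le r$, since $\Pi$ cannot be injective on a subspace of dimension $r+1$.

Let $N=\min\{n,\lceil rd^{2/(2-p)}\rceil\}$. The first $N$ columns of $\Pi$ form an OSE on $\mathbb R^N$, so (3) holds with $N$ in place of $n$. Since $1+\ln N=O(\ln r)$ and $(r/N)^{1-p/2}\le(r/n)^{1-p/2}+1/d$, we obtain

$$
\kappa^{-p}=O\Big(\frac{\ln r}d+\Big(\frac rn\Big)^{1-p/2}\Big).
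$$

Taking $p$-th roots proves the theorem. ∎

## 3. Complement: the improved bound is sharp

We use the dense $p$-stable matrix of [2, 4], with a different analysis.

**Theorem 2.** *There is a constant $C_p$ such that, for all $n$ and all $r\ge C_pd^3$, some $r\times n$ OSE has distortion $O\big((1+d/\ln r)^{1/p}\big)$ and success probability at least $0.99$.*

By Theorems 1 and 2, for $r\ge C_pd^3$ and $n\ge rd^{2/(2-p)}$ the optimal distortion is

$$
\Theta\big((1+d/\ln r)^{1/p}\big).
$$

In particular, for a sufficiently large constant distortion, $2^{\Theta(d)}$ rows are necessary and sufficient to handle all $n$.

The proof uses three classical facts.

**(a) Stable laws** [6, Chapter 1]. There is a symmetric random variable $X$ whose independent copies $X_j$ have the property that $\sum_jy_jX_j$ is distributed as $\|y\|_pX$ for every $y$. For some constants $c_0>0$ and $c_1\ge1$, the probability $\Pr[|X|^p>t]$ is at least $c_0/t$ for $t\ge1$ and at most $c_1/t$ for $t>0$.

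**(b) Lewis's lemma** [7]. Every $k$-dimensional subspace of $\mathbb R^n$ is the column span of an $n\times k$ matrix $A$ whose rows $a_j$ satisfy

$$
\sum_{j:\,a_j\ne0}\|a_j\|_2^{p-2}a_ja_j^{\mathsf T}=I_k.
$$

**(c) Symmetrization and contraction** [8, Lemma 6.3 and Theorem 4.12]. Let $\varepsilon_i$ be independent random signs. For independent $Z_i$ and a separable, uniformly bounded class of functions $f$,

$$
\mathbb E\sup_f\Big|\sum_i\big(f(Z_i)-\mathbb Ef(Z_i)\big)\Big|\le2\,\mathbb E\sup_f\Big|\sum_i\varepsilon_if(Z_i)\Big|.
$$

For bounded $U\subset\mathbb R^r$ and $L$-Lipschitz functions $\varphi_i$ with $\varphi_i(0)=0$,

$$
\mathbb E\sup_{u\in U}\Big|\sum_i\varepsilon_i\varphi_i(u_i)\Big|\le2L\,\mathbb E\sup_{u\in U}\Big|\sum_i\varepsilon_iu_i\Big|.
$$

**Proof of Theorem 2.** Let the entries of $\Pi$ be independent copies of $X$. Given a nonzero subspace of dimension at most $d$, choose $A$ as in (b). Taking traces gives $\sum_j\|a_j\|_2^p\le d$. Also, by Cauchy–Schwarz,

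$$
\|x\|_2^2=\sum_{j:\,a_j\ne0}\|a_j\|_2^{p-2}\langle a_j,x\rangle^2\le\|x\|_2^{2-p}\|Ax\|_p^p .
$$

So $K=\{x:\|Ax\|_p=1\}$ lies in the Euclidean unit ball.

The rows $Z_1,\dots,Z_r$ of $\Pi A$ are independent copies of $Z=\sum_jX_ja_j$. For $x\in K$, the variable $\langle Z,x\rangle$ is distributed as $X$. Write $W=\|Z\|_2^p$ and $W_i=\|Z_i\|_2^p$.

*Tail of a row.* Put $c_2=2c_1/(2-p)$. By (a), for $\lambda\ge0$,

$$
\mathbb E\min(1,\lambda^2X^2)\le\int_0^1c_1\lambda^pu^{-p/2}\,du=c_2\lambda^p .
$$

Condition on the values $|X_j|$ and apply Markov's inequality to $\|Z\|_2^2$ over the signs. This gives

$$
\Pr[W>t]\le\mathbb E\min\Big(1,\ t^{-2/p}\sum_jX_j^2\|a_j\|_2^2\Big)\le\sum_j\frac{c_2\|a_j\|_2^p}t\le\frac{c_2d}t.\tag{4}
$$

*Uniform deviation.* For $T>0$, let $b_i=W_i\mathbf 1\{W_i\le T\}$ and

$$
S_T(x)=\sum_i|\langle Z_i,x\rangle|^p\,\mathbf 1\{W_i\le T\}.
$$

By (4), $\mathbb Eb_i^2\le\int_0^T2t\Pr[W>t]\,dt\le2c_2dT$.

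Terms with $b_i=0$ vanish. For the others, put $\theta_i=Z_i/\|Z_i\|_2$. When $x\in K$, the $i$-th term equals $\varphi_i(b_i\langle\theta_i,x\rangle)$, where $\varphi_i(u)=b_i\min(1,|u|/b_i)^p$ is $p$-Lipschitz. Symmetrize, and then apply contraction conditionally on the $Z_i$:

$$
\mathbb E\sup_{x\in K}|S_T(x)-\mathbb ES_T(x)|\le4p\,\mathbb E\Big\|\sum_i\varepsilon_ib_i\theta_i\Big\|_2\le4p\sqrt{2c_2rdT}.
$$

Thus, for each fixed $T$, with probability at least $0.999$,

$$
\sup_{x\in K}|S_T(x)-\mathbb ES_T(x)|=O(\sqrt{rdT}).\tag{5}
$$

*Upper estimate.* Take $T=1000c_2rd$. By (4), with probability at least $0.999$ all $W_i$ are at most $T$, and then $\|\Pi Ax\|_p^p=S_T(x)$. For $x\in K$,

$$
\mathbb ES_T(x)\le r\,\mathbb E\min(|X|^p,T)\le r(1+c_1\ln T)=O(r\ln r).
$$

So (5) gives $\|\Pi Ax\|_p^p=O(r\ln r+rd)$ for all $x\in K$.

*Lower estimate.* Take $T=r/d$ and $M=c_0r/(2c_2d^2)$. Since $r\ge d^3$, we have $M=\Omega(r^{1/3})$. For $x\in K$ and $1\le t\le M$, (a) and (4) give

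$$
\Pr\big[|\langle Z,x\rangle|^p>t,\ W\le T\big]\ge\frac{c_0}t-\frac{c_2d^2}r\ge\frac{c_0}{2t}.
$$

Integrating over $t$ gives $\mathbb ES_T(x)\ge\frac12c_0r\ln M$. By (5), for all $x\in K$,

$$
\|\Pi Ax\|_p^p\ge S_T(x)\ge\tfrac16c_0r\ln r-O(r)\ge\tfrac17c_0r\ln r,
$$

provided $C_p$ is large enough.

Both estimates hold together with probability at least $0.997$. Hence $(\frac17c_0r\ln r)^{-1/p}\,\Pi$ is the required embedding. ∎

## References

1. R. Wang and D. P. Woodruff. *Tight bounds for ℓp oblivious subspace embeddings.* SODA 2019; arXiv:1801.04414. Journal version: *Tight bounds for ℓ1 oblivious subspace embeddings*, ACM Trans. Algorithms 18(1), 2022. Theorem numbers and the comparison above refer to the arXiv version.
2. C. Sohler and D. P. Woodruff. *Subspace embeddings for the L1-norm with applications.* STOC 2011.
3. D. P. Woodruff and T. Yasuda. *New subset selection algorithms for low rank approximation: offline and online.* STOC 2023; arXiv:2304.09217.
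4. X. Meng and M. W. Mahoney. *Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression.* STOC 2013.
5. Y. Li, D. P. Woodruff and T. Yasuda. *Exponentially improved dimensionality reduction for ℓ1: subspace embeddings and independence testing.* COLT 2021; arXiv:2104.12946.
6. J. P. Nolan. *Univariate Stable Distributions.* Springer, 2020.
7. D. R. Lewis. *Finite dimensional subspaces of Lp.* Studia Math. 63 (1978), 207–212.
8. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
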